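\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newcommand{\vbl}{\mathsf{vbl}}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}

\title{Concentration of measure in the local lemma regime}
\author{Claude}
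\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a constraint satisfaction problem (CSP) of width $k$, violation probability $p$ and dependency degree $D$. We show that if $k^2pD^2$ is below an absolute constant, then a random solution satisfies McDiarmid's inequality: every function with bounded differences has Gaussian tails. The constraints and the domain sizes are arbitrary, and the constant in the exponent tends to the optimal one for independent variables as $k^4pD^2\to0$. For each fixed $k\ge2$ the condition is tight up to a constant factor, since beyond it a Lipschitz function can fluctuate on a linear scale. The result applies to hypergraph colorings with $q\gtrsim\Delta^{2/(k-1)}$ colors and to $k$-CNF formulas of degree $\Delta\lesssim2^{k/2}/k^2$.

Poincar\'e inequalities for local dynamics and Talagrand's convex distance inequality both fail in this regime. Our proof instead uses an adaptive exposure of the variables that preserves the local lemma condition, together with a $2$-tree expansion on four replicas.
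\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Lov\'asz local lemma (LLL)~\cite{EL} shows that independent random variables can avoid a family of bad events whenever $\e pD\le1$, where $p$ bounds the probability of an event and $D$ bounds the number of events it depends on. The product distribution conditioned on avoiding all bad events is called the \emph{LLL distribution}. Uniformly random hypergraph colorings and uniformly random solutions of CNF formulas are the standard examples. Haeupler, Saha and Srinivasan~\cite{HSS} showed that an event on few variables is not much more likely under this distribution than under the product distribution. Their bound loses a factor exponential in the number of variables involved, so it does not describe the fluctuations of global statistics.

The algorithmic side of the LLL distribution is now well understood. After a line of work including~\cite{Moitra,JPV,WY}, Liu, Wang, Yin, Zhang and Zhou~\cite{LWYZZ} gave counting and sampling algorithms for general CSPs under $pD^2\lesssim1$, matching the hardness threshold of~\cite{BGGGS}. Achlioptas~\cite{Ach} and Jain, Mizgerd and Pham~\cite{JMP} gave samplers under asymmetric conditions.

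Much less is known on the probabilistic side. Liu and Yu~\cite{LY} asked whether the limited dependence in the LLL leads to concentration. They studied one linear statistic, the number of variables taking a given value. For atomic CSPs with domain size $q$, they proved a Chebyshev inequality under $pD^{2+o_q(1)}\lesssim1/q$, where the exponent is about $4.82$ for Boolean variables. For colorings of $k$-uniform hypergraphs with maximum degree $\Delta$, they proved zero-freeness and central limit theorems when $k\ge50$ and $q\ge700\Delta^{5/(k-10)}$.

For independent variables, concentration is a much more general phenomenon: by McDiarmid's inequality~\cite{McD}, it holds for \emph{every} function with bounded differences. Zero-freeness in external fields does not address such functions, and the usual tools for dependent variables do not apply to the LLL distribution. Dobrushin's condition~\cite{Kulske} and worst-case coupling bounds require control under every pinning, while a pinning can destroy the local lemma condition. Averaged coupling bounds~\cite{CCKR} give moment inequalities in place of Gaussian tails. Functional inequalities for local Markov chains fail because the solution space can be disconnected. Finitary codings give another route~\cite{CGT}, but we do not know of a suitable coding here.

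In this paper, we prove McDiarmid's inequality for the LLL distribution of a general CSP. For fixed width, we show that the threshold for concentration has the same order $p\asymp D^{-2}$ as the threshold for counting.

\subsection{Our results}
A CSP formula $\Phi=(V,\boldsymbol Q,\cC)$ has $n$ variables with finite domains $Q_v$, and a product distribution $\cP$ of full support on $\boldsymbol Q=\prod_vQ_v$. The distribution need not be uniform. Each constraint $c\in\cC$ depends on a nonempty set $\vbl(c)$ of at most $k$ variables. Let $B_c$ be the event that $c$ is violated, and let $p_c=\cP(B_c)$. The LLL distribution $\mu$ is $\cP$ conditioned on satisfying all constraints.

Let $N[c]$ be the set of constraints sharing a variable with $c$, including $c$, and let $N_2[c]=\bigcup_{c'\in N[c]}N[c']$. With $p=\max_cp_c$ and $D=\max_c|N[c]|$, define
\[
\varrho=\max_{c\in\cC}\sum_{c'\in N_2[c]}p_{c'}\ \le\ pD^2 .
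\]

\begin{condition}\label{cond:main}
It holds that $k^2\varrho\le\eps_0$, where $\eps_0\in(0,1/16]$ is a sufficiently small absolute constant.
\end{condition}

A function $f:\boldsymbol Q\to\mathbb R$ has \emph{bounded differences} $a=(a_v)_{v\in V}$ if $|f(x)-f(y)|\le\sum_va_v\one[x_v\ne y_v]$ for all $x,y$. A function with this property on the solutions alone extends to one on $\boldsymbol Q$ by the usual infimum formula, so it is covered as well.

\begin{theorem}[Concentration local lemma]\label{thm:main}
There is an absolute constant $C_0$ such that the following holds. Let $\Phi$ satisfy Condition~\ref{cond:main}, and let $K=1+C_0k^2\sqrt\varrho$. For every $f$ with bounded differences $a$,
\[
\ln\E_\mu\big[\e^{f-\E_\mu f}\big]\le\frac{K^2\|a\|_2^2}{8}.
\]
Consequently, for all $t>0$,
\[
\mu\big(f\ge\E_\mu f+t\big)\le\exp\Big(-\frac{2t^2}{K^2\|a\|_2^2}\Big).
\]
\end{theorem}

The case $K=1$ is McDiarmid's inequality with its optimal constant. Under Condition~\ref{cond:main} we always have $K=O(k)$, whatever the degree and the domain sizes, and $K\to1$ as $k^4pD^2\to0$. The next theorem shows that the dependence on $D$ cannot be improved.

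\begin{theorem}[Failure of concentration]\label{thm:lower}
For every integer $q\ge2$ and all sufficiently large $m$, there is a CSP formula of width $2$ on $2m$ variables, each uniform on $[q]$, with $p=q^{-2}$ and $pD^2\le4\cdot10^8$, and a function $f$ with bounded differences $a_v=1$, such that
\[
\mu\Big(|f-\E_\mu f|\ge\frac{m}{50q}\Big)\ge\frac12 .
\]
\end{theorem}

For the two standard models, Theorem~\ref{thm:main} takes the following form.

\begin{corollary}[Hypergraph colorings and CNF formulas]\label{cor:models}
There is an absolute constant $C$ with the following property. Let $k\ge2$, and let $\mu$ be the uniform distribution over either
\begin{enumerate}
\item the proper $q$-colorings of a $k$-uniform hypergraph of maximum degree $\Delta$, with $q\ge C\Delta^{2/(k-1)}$; or
\item the solutions of a $k$-CNF formula of maximum variable degree $\Delta\le2^{k/2}/(Ck^3)$.
\end{enumerate}
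Then $\mu(|f-\E_\mu f|\ge t)\le2\exp(-t^2/\|a\|_2^2)$ for every $f$ with bounded differences $a$ and every $t>0$. For $k$-CNF formulas with $\Delta\le2^{k/2}/(Ck^2)$, the same holds with $k^2\|a\|_2^2$ in place of $\|a\|_2^2$.
\end{corollary}

Theorem~\ref{thm:main} also restricts the geometry of the solution space. Let $d_{\rm Ham}$ be the Hamming distance, $W_1$ the associated transportation distance, and $H$ the relative entropy.

\begin{corollary}[Transportation inequality]\label{cor:transport}
Under Condition~\ref{cond:main}, every distribution $\nu$ on solutions satisfies $W_1(\nu,\mu)\le K\sqrt{nH(\nu\mid\mu)/2}$. In particular, for nonempty sets $A,A'$ of solutions,
\[
d_{\rm Ham}(A,A')\le K\sqrt{n/2}\,\Big(\sqrt{\ln(1/\mu(A))}+\sqrt{\ln(1/\mu(A'))}\Big).
\]
\end{corollary}

Thus any two sets of solutions of constant measure are within distance $O(K\sqrt n)$, even when the solution space is disconnected under local moves. The stronger inequalities of product spaces do not carry over. Proposition~\ref{prop:talagrand} shows that Talagrand's convex distance inequality, and the Poincar\'e inequality for every chain with updates of bounded size, fail even when $\varrho$ is arbitrarily small.

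We have not optimized the absolute constants. The factor $k^2$ in Condition~\ref{cond:main} is absent from the counting results~\cite{LWYZZ,JMP}, and we leave open whether it can be removed.

\subsection{Technical overview}

\subsubsection{Concentration via mean-square increments}
We expose a random solution in $n$ rounds and consider the Doob martingale of $f$. Its increments cannot be bounded in the worst case. A variant of Marton's transportation argument~\cite{Marton} shows that it suffices to bound them in mean square, provided that the past is drawn from the tilted distribution $\nu\propto\e^f\mu$. After a reduction to small $a_v$, the tilted distribution obeys the same local estimates as $\mu$.

\subsubsection{Adaptive exposure}
To estimate an increment, we need the local lemma to hold after conditioning on the past. As in Beck's method~\cite{Beck} and its use in~\cite{JPV}, we track conditional violation probabilities. Those works freeze a constraint when its probability becomes large, which costs powers of $D$. We track the \emph{total} probability at each variable. When it grows too large, we mark a responsible constraint and expose its whole neighborhood at once. This can start a cascade.

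With deterministic thresholds, the cascade could spread through regions that earlier rounds left just below the threshold. We therefore use random tests, in the spirit of online randomized rounding. A test marks $c$ with probability at most proportional to the current violation probability of $c$, where the factor of proportionality is a supermartingale. The marks of a round then form a $2$-tree~\cite{Alon} in which a constraint $c$ has weight $O(k^2p_c)$. So the cascade is subcritical under Condition~\ref{cond:main}.

\subsubsection{Bounding an increment via four replicas}
We write the square of an increment as an expectation over two copies of the system before the round and two copies after it. To this product we apply the $2$-tree expansion of~\cite{LWYZZ}. Each term isolates a block of variables, outside of which the four copies have the same law. As in disagreement percolation~\cite{vdB}, only the block contributes to the difference. The marks and the expansion together form a single $2$-tree, so one supermartingale controls both.

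\section{Preliminaries}

\subsection{Notation}
For $U\subseteq V$, let $N(U)$ be the set of constraints whose scope meets $U$. For $\cA\subseteq\cC$, we write $\cA-U=\cA\setminus N(U)$ and $N[\cA]=\bigcup_{c\in\cA}N[c]$. We also use $\cA$ for the event that all constraints in $\cA$ are satisfied. The \emph{block} of $c$ is $W_c=\vbl(N[c])$, so that $N(W_c)=N_2[c]$. A set of constraints is \emph{independent} if their scopes are pairwise disjoint.

For a vector $w$ and a set $S$ of indices, we write $w(S)=\sum_{i\in S}w_i$. Given bounded differences $a$, we put $s(U)=\sum_{v\in U}a_v^2$. We fix orders on $V=\{v_1,\dots,v_n\}$ and on $\cC$. All constants $C_1,C_2,\dots$ are absolute.

\subsection{Concentration and entropy}
Let $h$ depend only on the variables in $R$ and have bounded differences $a$. McDiarmid's inequality~\cite{McD} states that, for every product distribution $\cQ$ and every real $\lambda$,
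\begin{equation}\label{eq:mcd}
\ln\E_\cQ\,\e^{\lambda(h-\E_\cQ h)}\le\lambda^2s(R)/8 .
\end{equation}
This gives $\operatorname{Var}_\cQ h\le s(R)/4$. Integrating the tail bound $2\e^{-2t^2/s(R)}$ gives $\E_\cQ(h-\E_\cQ h)^4\le s(R)^2$.

For distributions $\alpha,\beta$ on a finite set, with $H=H(\alpha\mid\beta)$, and any function $\varphi$, we have
\begin{equation}\label{eq:pinsker}
\E_\alpha\varphi-\E_\beta\varphi\le(\max\varphi-\min\varphi)\sqrt{H/2},\qquad
\E_\alpha\varphi-\E_\beta\varphi\le\sqrt{2(\E_\alpha\varphi^2+\E_\beta\varphi^2)H}.
\end{equation}
The first is Pinsker's inequality. The second follows from $\alpha-\beta=(\sqrt\alpha+\sqrt\beta)(\sqrt\alpha-\sqrt\beta)$, Cauchy--Schwarz, and $\sum(\sqrt\alpha-\sqrt\beta)^2\le H$.

\subsection{Lov\'asz local lemma with a tilt}
\begin{definition}
A product distribution $\cQ$ on $\boldsymbol Q$, possibly with some variables pinned, is \emph{safe} if the probabilities $\pi_c=\cQ(B_c)$ satisfy $\pi(N[c])\le1/8$ for all $c$. A vector $a$ of bounded differences is \emph{flat} if $a(\vbl(c))\le1/2$ and $s(W_c)\le1$ for all $c$.
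\end{definition}

Under Condition~\ref{cond:main}, $\cP$ is safe. The next lemma is the argument of~\cite{EL,HSS} in the presence of a tilt.

\begin{lemma}\label{lem:lll}
Let $\cQ$ be safe, and let $g$ have flat bounded differences $a$. For $\cA\subseteq\cC$, let $Z(\cA)=\E_\cQ[\e^g\one_\cA]$ and $\eta_\cA=\e^g\one_\cA\cQ/Z(\cA)$.
\begin{enumerate}
\item For $U\subseteq V$, we have $0<Z(\cA-U)\le\e^{8\pi(N(U))}Z(\cA)$. Hence $\eta_\cA\le\e^{8\pi(N(U))}\eta_{\cA-U}$ pointwise.
\item If $U=\vbl(J)$ with $J\subseteq\cC$, then $\eta_\cA\le\e^{2|J|}\,\cQ_U\otimes\rho$, where $\rho$ is the marginal of $\eta_{\cA-U}$ on $V\setminus U$.
\item If $h$ depends only on $R$ and has bounded differences $a$, then
\[
\E_{\eta_\cA}(h-\E_\cQ h)^2\le\e^{8\pi(N(R))+s(R)/4}\,s(R).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We show by induction on $|\cA|$ that $Z(\cA\cup\{c\})\ge(1-4\pi_c)Z(\cA)$ for $c\notin\cA$. Let $\cA'=\cA\setminus N[c]$. The induction hypothesis gives $Z(\cA)\ge(1-4\pi(N[c]))Z(\cA')\ge Z(\cA')/2$. The event $\cA'$ does not involve $\vbl(c)$, and changing these variables changes $g$ by at most $1/2$. Thus
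\[
Z(\cA)-Z(\cA\cup\{c\})\le\E_\cQ[\e^g\one_{B_c}\one_{\cA'}]\le\e^{1/2}\pi_cZ(\cA')\le4\pi_cZ(\cA).
\]
Since $4\pi_c\le1/2$, we have $1-4\pi_c\ge\e^{-8\pi_c}$, and (1) follows.

Under $\eta_{\cA-U}$, given the variables outside $U$, those in $U$ have density $\e^g/\E_{\cQ_U}\e^g$ with respect to $\cQ_U$. In (2), this density is at most $\e^{a(U)}\le\e^{|J|/2}$, and $8\pi(N(U))\le|J|$. For (3), apply (1) with $U=R$. By Jensen's inequality the density is at most $\e^{g-\E_{\cQ_R}g}$, whose second moment is at most $\e^{s(R)/2}$ by~\eqref{eq:mcd}. Cauchy--Schwarz and the fourth moment bound finish the proof.
\end{proof}

\subsection{Independent sets and $2$-trees}
The next lemma converts an exponential of violation probabilities into products over independent sets.

\begin{lemma}\label{lem:indep}
Let $\cQ$ be safe, $b\ge0$, and $\cB,J\subseteq\cC$. Then
\[
\e^{b\pi(\cB)}\le\e^{b|J|/8}\sum_{\substack{I\subseteq\cB\setminus N[J]\\ I\text{ independent}}}\ \prod_{c\in I}b\e^{b/8}\pi_c .
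\]
\end{lemma}
\begin{proof}
Since $\pi(N[J])\le|J|/8$, we may assume that $J=\emptyset$. Denote the sum by $Y(\cB)$ and use induction on $|\cB|$. For $c\in\cB$,
\[
Y(\cB)=Y(\cB\setminus\{c\})+b\e^{b/8}\pi_c\,Y(\cB\setminus N[c])\ge\e^{b\pi(\cB)}\big(\e^{-b\pi_c}+b\pi_c\big)\ge\e^{b\pi(\cB)}.\qedhere
\]
\end{proof}

Here a \emph{$2$-tree} is a tree, together with its edges, whose vertex set is an independent set of constraints and in which $c'\in N_2[c]$ for every edge $cc'$.

\begin{lemma}\label{lem:trees}
Fix $u\in V$ and $t\ge1$. The sum of $\prod_{c\in\mathcal T}p_c$ over all $2$-trees $\mathcal T$ with $t$ vertices and $u\in\bigcup_{c\in\mathcal T}W_c$ is at most $(4\varrho)^t$.
\end{lemma}
\begin{proof}
The sum is empty unless some constraint $c_u$ contains $u$. Root $\mathcal T$ at a vertex $c$ with $u\in W_c$, so that $c\in N_2[c_u]$. There are at most $4^t$ rooted plane trees with $t$ vertices. For each one, sum over the labels from the leaves to the root. Every vertex contributes a factor of at most $\varrho$.
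\end{proof}

\section{Controlling conditional measures via adaptive exposure}\label{sec:exposure}

In this section, we define the exposure process and show that it keeps the pinned distribution safe. We then give the supermartingale that controls it. Throughout, Condition~\ref{cond:main} holds and $\theta=1/(8k)$.

\subsection{Exposure scheme}
The process takes as input an assignment $X\in\boldsymbol Q$, which need not be a solution. It maintains a set $S$ of \emph{exposed} variables, a set $\cL$ of \emph{live} constraints, and a \emph{record} $r_c$ for each constraint. Initially $S=\emptyset$, $\cL=\cC$ and $r_c=p_c$. At any moment, the \emph{pinned distribution} is $\cP(\cdot\mid X_S)$. We write $\pi_c=\cP(B_c\mid X_S)$, and call $m_u=r(N(u))$ the \emph{load} of a variable $u$.

\begin{definition}[Adaptive exposure]\label{def:exposure}
Round $i\in\{1,\dots,n\}$ starts with a queue containing a single symbol $\circ$, whose block is $W_\circ=\{v_i\}$. While the queue is nonempty, remove its first element $z$ and add $W_z$ to $S$. Then go through $N(W_z)$ in order, and \emph{test} each constraint $c$ that is live when its turn comes, as follows.
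\begin{enumerate}
\item For each $u\in\vbl(c)$, put $m'_u=m_u-r_c+\pi_c$, and toss an independent coin that succeeds with probability
\[
\min\Big\{1,\frac{(\theta-m'_u)_+}{\theta-m_u}\Big\}.
\]
\item If all coins succeed, set $r_c\leftarrow\pi_c$.
\item Otherwise \emph{mark} $c$ with \emph{parent} $z$: remove $N[c]$ from $\cL$, set $r_{c'}\leftarrow0$ for all $c'\in N[c]$, and append $c$ to the queue.
\end{enumerate}
\end{definition}

Each constraint is marked at most once, so every round ends. Let $\cF_i$ be the history, consisting of exposed values and coins, up to the end of round $i$. The history $\cF_n$ determines $X$. The process uses only exposed values and fresh coins. Hence, if $X$ has law $\eta$, its conditional law given the history is $\eta(\cdot\mid X_S)$.

\begin{lemma}[Invariants]\label{lem:invariants}
All loads are less than $\theta$ at all times, and the marked constraints form an independent set. If $X$ is a solution, then the pinned distribution is safe at the start and at the end of each round.
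\end{lemma}
\begin{proof}
Initially $m_u\le\varrho\le\theta/2$. A test can succeed only if all new loads are less than $\theta$, and a failed test does not increase any load. A constraint is live when it is marked, and its neighbors are never live again. This proves the first two claims.

At the end of a round, a constraint $c$ that is not live is fully exposed. If $X$ is a solution, this gives $\pi_c=0=r_c$. A live constraint has passed a test after every exposure meeting its scope, so again $\pi_c=r_c$. Therefore $\pi(N[c])\le\sum_{u\in\vbl(c)}m_u<1/8$ for all $c$.
\end{proof}

\subsection{A supermartingale for the marks}
Fix a round $i$, an independent set $J$, and a subset $M\subseteq J$. For each $c\in M$, fix $z(c)\in M\cup\{\circ\}$ and $u(c)\in\vbl(c)$. The \emph{designated test} of $c$ is the test of $c$ that follows the removal of $z(c)$ from the queue in round $i$. It takes place at most once. Let $\cE$ be the event that, for every $c\in M$, the designated test takes place and the coin of $u(c)$ fails in it. At any moment, define
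\[
\phi_c=\frac{\one[c\in\cL]}{\theta-m_{u(c)}},\qquad
\Psi=\prod_{c\in J\setminus M}\pi_c\prod_{c\in M}\Psi_c .
\]
Here $\Psi_c=\pi_c\phi_c$ as long as the designated test of $c$ has not taken place. Afterwards, $\Psi_c$ is the indicator that the coin of $u(c)$ failed in that test. The values of $\Psi$ at the start of the process, at the start of round $i$ and at the end of round $i$ satisfy
\begin{equation}\label{eq:psi}
\Psi_0\le(16k)^{|M|}\prod_{c\in J}p_c,\qquad
\Psi_{\rm start}=\prod_{c\in J}\pi_c\prod_{c\in M}\phi_c,\qquad
\Psi_{\rm end}\ge\one_\cE\prod_{c\in J\setminus M}\pi_c ,
\end{equation}
with $\pi$ and $\phi$ evaluated at the corresponding moment.

\begin{lemma}\label{lem:super}
Fix a history up to the start of a round $j\le i$, and fix any values for the unexposed variables outside $\vbl(J)$. Draw the unexposed variables in $\vbl(J)$ independently according to $\cP$, and continue the process. Then $\Psi$ is a nonnegative supermartingale.
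\end{lemma}
\begin{proof}
An exposure changes only the factors $\pi_c$. The exposed block is determined by the past, and the scopes in $J$ are disjoint. So the factors $\pi_c$, $c\in J$, change independently, and each keeps its mean.

Now consider a test of a constraint $c'$. It does not change $\pi$. Let $M'$ consist of those $c\in M$ whose designated test has not yet taken place and for which $u(c)\in\vbl(c')$. A factor $\Psi_c$ with $c\notin M'$ cannot increase: either it is already an indicator, or the load of $u(c)$ does not increase.

Suppose that this is the designated test of $c'$. Then $M'=\{c'\}$, since $J$ is independent. The coin of $u=u(c')$ fails with probability at most $(m'_u-m_u)_+/(\theta-m_u)\le\pi_{c'}\phi_{c'}$, which is the old value of $\Psi_{c'}$.

Suppose instead that the test is not designated and $M'\ne\emptyset$. If it fails, then no member of $M'\subseteq N[c']$ is live afterwards, and $\Psi$ becomes $0$. The variables $u(c)$ are distinct, so the test succeeds with probability at most
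\[
\prod_{c\in M'}\frac{(\theta-m'_{u(c)})_+}{\theta-m_{u(c)}} .
\]
A success multiplies $\prod_{c\in M'}\Psi_c$ by the reciprocal of this quantity. In every case, $\Psi$ does not increase in expectation.
\end{proof}

\section{Concentration for CSP formulas}\label{sec:concentration}

In this section, we prove Theorem~\ref{thm:main}. We first state the key estimate on the martingale increments and deduce the theorem from it. The estimate is proved in the last two subsections.

Let $f$ have flat bounded differences $a$, and let $\nu\propto\e^f\mu$. We run the exposure process with $X\sim\mu$ or with $X\sim\nu$. Let $\cQ$ be the pinned distribution at the start of round $i$, and define
\[
\varphi_i(y)=\E_\cQ\big[f(y,X_{V\setminus\{v_i\}})\bigm|\cC-\{v_i\}\big]\quad(y\in Q_{v_i}),\qquad
f_i(x)=\tfrac12\big(f(x)-\varphi_i(x_{v_i})\big).
\]
Both functions are determined by $\cF_{i-1}$. The oscillation of $\varphi_i$ is at most $a_{v_i}$, so $f_i$ has bounded differences $a$. The function $\varphi_i$ captures the direct effect of $v_i$ on $f$. The remaining effect of round $i$ is measured by
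\[
\xi_i=\E_\mu[f_i\mid\cF_i]-\E_\mu[f_i\mid\cF_{i-1}].
\]

\begin{lemma}[Mean-square increments]\label{lem:key}
Suppose that Condition~\ref{cond:main} holds and $a$ is flat. For $\eta\in\{\mu,\nu\}$,
\[
\sum_{i=1}^n\E_\nu\Big[\E_\eta\big[\xi_i^2\bigm|\cF_{i-1}\big]\Big]\le C_1k^4\varrho\,s(V).
\]
\end{lemma}

\subsection{Proof of the concentration inequality}
We treat flat differences first.

\begin{lemma}\label{lem:flat}
Suppose that Condition~\ref{cond:main} holds and $f$ has flat bounded differences $a$. Then $\ln\E_\mu\e^{f-\E_\mu f}\le\gamma s(V)$, where $\gamma=\frac18(1+C_2k^2\sqrt\varrho)^2$.
\end{lemma}
\begin{proof}
Let $\mu_i$ and $\nu_i$ be the conditional laws of round $i$ given $\cF_{i-1}$, and let $H_i=H(\nu_i\mid\mu_i)$. The likelihood ratio of the full history is $\nu(X)/\mu(X)$. So the chain rule gives $H:=H(\nu\mid\mu)=\sum_i\E_\nu H_i$.

The increment $d_i=\E_\mu[f\mid\cF_i]-\E_\mu[f\mid\cF_{i-1}]$ has mean zero under $\mu_i$. It differs from $\varphi_i(X_{v_i})+2\xi_i$ by a quantity determined by $\cF_{i-1}$. Put $\sigma_i=\E_{\mu_i}\xi_i^2+\E_{\nu_i}\xi_i^2$. Applying the two bounds in~\eqref{eq:pinsker} to $\varphi_i$ and $\xi_i$ respectively,
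\[
\E_{\nu_i}d_i=\E_{\nu_i}d_i-\E_{\mu_i}d_i\le a_{v_i}\sqrt{H_i/2}+2\sqrt{2\sigma_iH_i}.
\]
Let $\Sigma=\sum_i\E_\nu\sigma_i$. Summing over $i$ and using Cauchy--Schwarz, we obtain
\[
\E_\nu f-\E_\mu f\le\big(\sqrt{s(V)/2}+2\sqrt{2\Sigma}\big)\sqrt H .
\]
Since $H=\E_\nu f-\ln\E_\mu\e^f$ and $x\sqrt H-H\le x^2/4$, it follows that
\[
\ln\E_\mu\e^{f-\E_\mu f}=\E_\nu f-\E_\mu f-H\le\tfrac18\big(\sqrt{s(V)}+4\sqrt\Sigma\big)^2 .
\]
Lemma~\ref{lem:key} gives $\Sigma\le2C_1k^4\varrho\,s(V)$, which completes the proof.
\end{proof}

For general $f$, we delete the constraints at the variables where $a_v$ is large.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\varrho=0$, then $\mu=\cP$ and we use~\eqref{eq:mcd}. Otherwise, put $\eps=k^2\varrho$, $s=s(V)$ and
\[
V_0=\{v\in V:4\eps a_v^2>p(N(v))\}.
\]
The vector $a\one_{V\setminus V_0}$ is flat, because for every $c$,
\[
a(\vbl(c)\setminus V_0)^2\le k\cdot\frac{k\,p(N[c])}{4\eps}\le\frac14,\qquad
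s(W_c\setminus V_0)\le\frac{k\,p(N_2[c])}{4\eps}\le\frac14 .
\]
Let $\mu'$ be the LLL distribution of the constraints $\cC-V_0$. These also satisfy Condition~\ref{cond:main}. Lemma~\ref{lem:lll}(1) gives $\mu\le\e^\beta\mu'$, where $\beta=8p(N(V_0))\le32\eps s$.

Under $\mu'$, the variables in $V_0$ have their product distribution and are independent of the others. Apply~\eqref{eq:mcd} to these variables, and then apply Lemma~\ref{lem:flat} to the average of $f$ over them. For $|\lambda|\le1$, this gives
\[
\ln\E_\mu\e^{\lambda(f-\E_{\mu'}f)}\le\beta+\lambda^2s(V_0)/8+\lambda^2\gamma s(V\setminus V_0)\le\beta+\lambda^2\gamma s .
\]
With $\lambda=-\sqrt\eps$, Jensen's inequality gives $\E_{\mu'}f-\E_\mu f\le(32+\gamma)\sqrt\eps\,s$. With $\lambda=1$ and $\gamma\ge1/8$, we then get
\[
\ln\E_\mu\e^{f-\E_\mu f}\le32\eps s+\gamma s+(32+\gamma)\sqrt\eps\,s\le(1+513\sqrt\eps)\gamma s .
\]
Since $\sqrt\eps\le\min\{1,k^2\sqrt\varrho\}$, this is at most $K^2s/8$ for a suitable $C_0$. The tail bound follows by applying the result to multiples of $f$ and using Markov's inequality.
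\end{proof}

\subsection{A $2$-tree expansion on four replicas}
We now bound the effect of pinning a set $R\subseteq V$. A constraint \emph{crosses} $\Lambda\subseteq V$ if its scope meets both $\Lambda$ and $V\setminus\Lambda$. Consider the following branching procedure, a version of the one in~\cite{LWYZZ}. Start with $\Lambda=R$, $T=\emptyset$ and $\cR=\cC$. While some member of $\cR$ crosses $\Lambda$, remove the first such constraint $c$ from $\cR$ and branch:
\begin{itemize}
\item either leave $T$ and $\Lambda$ unchanged;
\item or add $c$ to $T$ and add $W_c$ to $\Lambda$.
\end{itemize}
A leaf of the procedure is determined by its set $T$. Let $\mathfrak T(R)$ be the family of these sets. At the leaf $T$, we write $\cR_T$ for the remaining constraints, and we have $\Lambda=\Lambda_T=R\cup\bigcup_{c\in T}W_c$.

Once $c$ is added to $T$, its neighbors lie inside $\Lambda$, so $T$ is independent. No member of $T$ lies inside $R$, and each member meets $R$ or the block of an earlier member. Finally, $\cR_T$ consists of all of $\cC-\Lambda_T$, together with some constraints that lie inside $\Lambda_T$.

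\begin{lemma}[Replica expansion]\label{lem:replica}
Let $\cQ$ and $\cQ'$ be safe, with violation probabilities $\pi$ and $\pi'$, where $\cQ'$ is obtained from $\cQ$ by pinning $R$ to $y$. Let $F$ have bounded differences $a$. Then
\begin{multline*}
\big(\E_{\cQ'}[F\mid\cC]-\E_\cQ[F\mid\cC]\big)^2\\
\le\sum_{T\in\mathfrak T(R)}\e^{16(\pi+\pi')(N(\Lambda_T))}\Big(\prod_{c\in T}2(\pi_c+\pi'_c)\Big)\Big((8k|T|+1)s(\Lambda_T)+2h_T(y)^2\Big).
\end{multline*}
Here $h_T$ is a function of the variables in $R$, determined by $F,\cQ,R,T$, with bounded differences $a$ and $\E_\cQ h_T=0$. The term of $T$ may be omitted if the function
\[
\bar F(x)=\E_\cQ\big[F(x,X_{V\setminus\Lambda_T})\bigm|\cC-\Lambda_T\big]
\]
of the variables in $\Lambda_T$ is identically zero.
\end{lemma}
\begin{proof}
Take independent $X^1,X^2\sim\cQ$ and $Y^1,Y^2\sim\cQ'$. Let $G_c$ be the indicator that all four satisfy $c$. Put $Z=\cQ(\cC)$ and $Z'=\cQ'(\cC)$. The left-hand side equals
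\[
(ZZ')^{-2}\,\E\Big[\prod_{j=1,2}\big(F(Y^j)-F(X^j)\big)\prod_{c\in\cC}G_c\Big].
\]
Writing $G_c=1-(1-G_c)$ at each branching gives the pointwise identity
\[
\prod_{c\in\cC}G_c=\sum_{T\in\mathfrak T(R)}(-1)^{|T|}\prod_{c\in T}(1-G_c)\prod_{c\in\cR_T}G_c .
\]
Fix $T$, and write $\Lambda=\Lambda_T$ and $Z_0=\cQ(\cC-\Lambda)=\cQ'(\cC-\Lambda)$. Outside $\Lambda$, the four replicas have the same law and are subject to the same constraints $\cC-\Lambda$. Integrating out these variables produces a factor $Z_0^4$ and replaces $F$ by $\bar F$. This proves the last assertion. Lemma~\ref{lem:lll}(1) gives $Z_0^4/(ZZ')^2\le\e^{16(\pi+\pi')(N(\Lambda))}$.

Bound the remaining factors $G_c$ by $1$. By $|xy|\le(x^2+y^2)/2$ and symmetry in $j$, the remaining expectation has absolute value at most
\begin{equation}\label{eq:leaf}
\E\Big[\big(\bar F(Y^1)-\bar F(X^1)\big)^2\prod_{c\in T}(1-G_c)\Big].
\end{equation}
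Let $\tilde F$ be obtained from $\bar F$ by fixing the variables in $\vbl(T)$ to their first values, in some fixed order on the domains. Then
\[
\big(\bar F(Y^1)-\bar F(X^1)\big)^2\le8a(\vbl(T))^2+2\big(\tilde F(Y^1)-\tilde F(X^1)\big)^2,\qquad a(\vbl(T))^2\le k|T|s(\Lambda).
\]
The variables $1-G_c$, $c\in T$, have means at most $2(\pi_c+\pi'_c)$. They are independent of one another and of $\tilde F(Y^1)-\tilde F(X^1)$. This difference has variance at most $s(\Lambda)/2$. Its mean is
\[
h_T(y):=\E_\cQ\tilde F(y,X_{\Lambda\setminus R})-\E_\cQ\tilde F ,
\]
and this function has the stated properties. Substituting these bounds in~\eqref{eq:leaf} proves the lemma.
\end{proof}

\subsection{Bounding the increments}
In this subsection, we prove Lemma~\ref{lem:key}. Fix a round $i$. Let $\cQ$ and $\cQ'$ be the pinned distributions at its start and at its end, with violation probabilities $\pi$ and $\pi'$. Under both $\mu$ and $\nu$, they are safe by Lemma~\ref{lem:invariants}. If $M$ is the set of marks of the round, then $\cQ'$ is obtained from $\cQ$ by pinning $R=\{v_i\}\cup\bigcup_{c\in M}W_c$.

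\subsubsection{Witnesses}
A \emph{witness} for round $i$ is a tuple $\omega=(M,z,u,T)$ with the following properties.
\begin{itemize}
\item The triple $(M,z,u)$ is a possible outcome of the round: $M$ is the set of marks, $z(c)$ is the parent of $c$, and $u(c)$ is a variable whose coin failed when $c$ was marked.
\item $T\in\mathfrak T(R)$, where $R=\{v_i\}\cup\bigcup_{c\in M}W_c$.
\item The size $t=|M|+|T|$ is at least $1$.
\end{itemize}
Every constraint in $N[M]$ lies inside $R$. Hence $M$ and $T$ are disjoint and $M\cup T$ is independent.

Exactly one member of $M\cup T$ contains $v_i$. It is the first mark, or the first member of $T$ if $M=\emptyset$. Join every other mark to its parent. Join every other member of $T$ to a mark, or to an earlier member of $T$, whose block it meets. This makes $M\cup T$ a $2$-tree. Moreover, $\Lambda:=\Lambda_T=\bigcup_{c\in M\cup T}W_c$, so
\begin{equation}\label{eq:size}
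s(\Lambda)\le t,\qquad p(N(\Lambda))\le t\varrho\le t .
\end{equation}

Apply Lemma~\ref{lem:replica} with $F=f_i$. When $M=T=\emptyset$, we have $\Lambda_T=\{v_i\}$, and $\bar F=0$ by the definition of $\varphi_i$. Therefore $\xi_i^2\le\sum_\omega Y_\omega$, where
\[
Y_\omega=\one_\cE\,\e^{16(\pi+\pi')(N(\Lambda))}\Big(\prod_{c\in T}2(\pi_c+\pi'_c)\Big)\big(9kt\,s(\Lambda)+2h^2\big).
\]
Here $\cE$ is the event of Section~\ref{sec:exposure} for $(M,z,u)$, and $h=h_T(X_R)$. For a fixed witness, the sets $R$ and $\Lambda$ are deterministic, and the function $h_T$ is determined by $\cF_{i-1}$.

\subsubsection{Averaging over the current round}
Let $\phi_c$ be evaluated at the start of round $i$.

\begin{lemma}\label{lem:current}
For every witness $\omega$ and $\eta\in\{\mu,\nu\}$,
\[
\E_\eta[Y_\omega\mid\cF_{i-1}]\le C_3^t\,k\,s(\Lambda)\,\e^{C_3\pi(N(\Lambda))}\prod_{c\in M\cup T}\pi_c\prod_{c\in M}\phi_c .
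\]
\end{lemma}
\begin{proof}
Let $\kappa=16\e^2$. By Lemma~\ref{lem:indep},
\[
\e^{16\pi'(N(\Lambda))}\le\e^{2t}\sum_I\kappa^{|I|}\prod_{c\in I}\pi'_c ,
\]
where $I$ ranges over the independent subsets of $N(\Lambda)\setminus N[M\cup T]$. We also expand $\prod_{c\in T}(\pi_c+\pi'_c)$ according to the set $T'\subseteq T$ on which $\pi'_c$ is chosen.

Fix $I$ and $T'$. The set $J=M\cup T'\cup I$ is independent. Put $U=\vbl(J)$, and let $\Psi$ be the associated process. By~\eqref{eq:psi}, $\one_\cE\prod_{c\in T'\cup I}\pi'_c\le\Psi_{\rm end}$. Let $\tilde h$ be the average of $h$ over the variables in $U$ under $\cQ$. Then $\tilde h$ does not depend on these variables, $\E_\cQ\tilde h=0$, and
\[
h^2\le2a(U\cap R)^2+2\tilde h^2\le2k|J|s(\Lambda)+2\tilde h^2 .
\]

Given $\cF_{i-1}$, the law of $X$ is the distribution $\eta_\cC$ of Lemma~\ref{lem:lll}, with $g=0$ or $g=f$. By part (2) of that lemma, we may replace it by $\cQ_U\otimes\rho$ at the cost of a factor $\e^{2|J|}$. Conditioning on the variables outside $U$ fixes $\tilde h$, and Lemma~\ref{lem:super} then bounds the mean of $\Psi_{\rm end}$ by $\Psi_{\rm start}$. Thus
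\[
\E_\eta\big[\Psi_{\rm end}\,(9kt\,s(\Lambda)+2h^2)\bigm|\cF_{i-1}\big]
\le\e^{2|J|}\,\Psi_{\rm start}\big((9t+4|J|)k\,s(\Lambda)+4\E_\rho\tilde h^2\big).
\]
Lemma~\ref{lem:lll}(3) with $\cA=\cC-U$, together with~\eqref{eq:size}, gives $\E_\rho\tilde h^2\le\e^{8\pi(N(\Lambda))+t/4}s(\Lambda)$. Since $|J|\le t+|I|$, the last display is at most
\[
C_4^{t+|I|}\,k\,s(\Lambda)\,\e^{8\pi(N(\Lambda))}\prod_{c\in M\cup T'\cup I}\pi_c\prod_{c\in M}\phi_c .
\]
It remains to sum over the $2^{|T|}$ sets $T'$, and to use $\sum_I\prod_{c\in I}\kappa C_4\pi_c\le\e^{\kappa C_4\pi(N(\Lambda))}$.
\end{proof}

\subsubsection{Averaging over the past}
\begin{lemma}\label{lem:past}
For every witness $\omega$ and $\eta\in\{\mu,\nu\}$,
\[
\E_\nu\big[\E_\eta[Y_\omega\mid\cF_{i-1}]\big]\le C_5^t\,k^{1+|M|}s(\Lambda)\prod_{c\in M\cup T}p_c .
\]
\end{lemma}
\begin{proof}
Let $b=C_3$ and $\kappa'=b\e^{b/8}$. Lemma~\ref{lem:indep} and~\eqref{eq:psi} give
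\[
\e^{b\pi(N(\Lambda))}\prod_{c\in M\cup T}\pi_c\prod_{c\in M}\phi_c\le\e^{bt/8}\sum_I(\kappa')^{|I|}\,\Psi^I_{\rm start}.
\]
Here $I$ has the same range as before, and $\Psi^I$ is the process associated with $J=M\cup T\cup I$. Apply Lemma~\ref{lem:lll}(2) to $\nu$, with $\cQ=\cP$ and $g=f$. Then apply Lemma~\ref{lem:super} from the start of the process. We obtain
\[
\E_\nu\Psi^I_{\rm start}\le\e^{2|J|}\Psi^I_0\le\e^{2(t+|I|)}(16k)^{|M|}\prod_{c\in M\cup T\cup I}p_c .
\]
By~\eqref{eq:size}, $\sum_I\prod_{c\in I}\e^2\kappa'p_c\le\exp(\e^2\kappa't)$. Combining this with Lemma~\ref{lem:current} proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
We sum Lemma~\ref{lem:past} over all rounds and witnesses. A round and a witness can be recovered from the $2$-tree on $M\cup T$, the variable $v_i$, the subset $M$ and the map $u$. Fix a $2$-tree with $t$ vertices. There are at most $kt$ choices of $v_i$. The sum of $k^{|M|}$ over all choices of $M$ and $u$ is at most $(1+k^2)^t\le(2k^2)^t$. Writing $s(\Lambda)=\sum_wa_w^2\one[w\in\Lambda]$ and applying Lemma~\ref{lem:trees} to each variable $w$, we get
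\[
\sum_{i=1}^n\E_\nu\big[\E_\eta[\xi_i^2\mid\cF_{i-1}]\big]\le k^2s(V)\sum_{t\ge1}t\,(8C_5k^2\varrho)^t .
\]
The constant $C_5$ does not depend on the choice of $\eps_0\le1/16$. Taking $\eps_0\le1/(16C_5)$, the right-hand side is at most $32C_5k^4\varrho\,s(V)$.
\end{proof}

\section{Applications}

\subsection{Hypergraph colorings and CNF formulas}
\begin{proof}[Proof of Corollary~\ref{cor:models}]
In both models $D\le k\Delta$. For colorings, we use one constraint per hyperedge. Then $p=q^{1-k}$ and
\[
k^4\varrho\le k^6\Delta^2q^{1-k}\le k^6C^{1-k}.
\]
For CNF formulas, $p=2^{-k}$ and $k^4\varrho\le k^6\Delta^22^{-k}\le C^{-2}$. For large $C$, in both cases Condition~\ref{cond:main} holds and $K^2\le2$. Now apply Theorem~\ref{thm:main} to $f$ and $-f$. Under the weaker bound on $\Delta$, we have $k^2\varrho\le C^{-2}$ and $K\le1+C_0k/C$. So $K^2\le2k^2$ for large $C$.
\end{proof}

For example, let $\sigma$ be a uniformly random proper coloring as in Corollary~\ref{cor:models}. By the symmetry of the colors, for every color $j$ and nonempty vertex set $S$,
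\[
\mu\Big(\big||S\cap\sigma^{-1}(j)|-|S|/q\big|\ge t\Big)\le2\e^{-t^2/|S|}.
\]
Hence, given any $m$ vertex sets, at least half of all proper colorings use every color $|S|/q\pm\sqrt{|S|\ln(4qm)}$ times on each given set $S$. Nonlinear statistics are covered in the same way. Examples are the distance from $\sigma$ to a prescribed family of colorings, and the matching number of the subgraph induced by a color class in an auxiliary graph.

\subsection{Geometry of the solution space}
\begin{proof}[Proof of Corollary~\ref{cor:transport}]
We use the duality argument of Bobkov and G\"otze~\cite{BG}. Let $f$ be $1$-Lipschitz for $d_{\rm Ham}$, and let $\lambda>0$. The variational formula for entropy and Theorem~\ref{thm:main} give
\[
\lambda(\E_\nu f-\E_\mu f)\le H(\nu\mid\mu)+K^2\lambda^2n/8 .
\]
Optimizing over $\lambda$ and applying Kantorovich duality proves the first claim. For the second, apply it to $\mu(\cdot\mid A)$ and $\mu(\cdot\mid A')$, and use the triangle inequality for $W_1$.
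\end{proof}

\appendix
\section{Obstructions to concentration}

\subsection{Beyond the threshold}
We embed the hard-core model as in~\cite{BGGGS}, and use the first moment argument for phase coexistence from~\cite{DFJ}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take two copies $[m]$ and $[m]'$, and let $\tau_1,\dots,\tau_d$ be independent uniform permutations of $[m]$, with $d=5000q$. Form a bipartite graph with the edges $\{x,\tau_j(x)'\}$ and $\{\tau_j(x),x'\}$ for all $x$ and $j$. For each edge, a constraint forbids both endpoints from taking the value $1$. Then $p=q^{-2}$ and $D\le4d$, so $pD^2\le4\cdot10^8$.

Under $\mu$, the vertices with value $1$ form an independent set $A\cup B'$. Its probability is $\lambda^{|A|+|B|}/Z$, where $\lambda=1/(q-1)$ and $Z\ge(1+\lambda)^m\ge2^{\lambda m}$. Let $f=|A|-|B|$. Exchanging the two sides is an automorphism, so $\E_\mu f=0$.

Fix sizes $|A|=\alpha\lambda m$ and $|B|=\beta\lambda m$. A given pair spans no edge with probability at most $(1-|B|/m)^{d|A|}\le\e^{-d\alpha\beta\lambda^2m}$. Let $\psi(x)=x(1-\ln x)$, with $\psi(0)=0$. This function is at most $1$ and is increasing on $[0,1]$. Since $\binom{m}{|A|}\lambda^{|A|}\le\e^{\psi(\alpha)\lambda m}$ and $d\lambda\ge5000$, the expected total weight of the independent sets with these sizes is at most
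\[
\exp\big(\lambda m\,[\psi(\alpha)+\psi(\beta)-5000\alpha\beta]\big).
\]
Suppose that $|\alpha-\beta|\le0.02$. If $\alpha,\beta\ge0.02$, the bracket is at most $0$. Otherwise $\alpha,\beta\le0.04$, and the bracket is at most $2\psi(0.04)<0.34$. So for some choice of the permutations,
\[
\mu(|f|\le0.02\lambda m)\le(m+1)^2\,\e^{0.34\lambda m}\,2^{-\lambda m}.
\]
This tends to $0$ as $m\to\infty$, and $0.02\lambda m\ge m/(50q)$.
\end{proof}

For even $k$, take $q=2^{k/2}$ and encode each variable by $k/2$ bits. The example becomes a $k$-CNF formula of degree at most $10^4\cdot2^{k/2}$. So the degree bounds for CNF formulas in Corollary~\ref{cor:models} are tight up to a polynomial factor in $k$.

\subsection{Convex distance and Poincar\'e inequalities}
Define $d_{\rm T}(x,A)=\sup_{w}\min_{y\in A}\sum_vw_v\one[x_v\ne y_v]$, where the supremum is over $w\ge0$ with $\|w\|_2\le1$. Talagrand's inequality~\cite{Tal} states that $\cP(A)\,\cP(d_{\rm T}(\cdot,A)\ge t)\le\e^{-t^2/4}$ for every product distribution $\cP$.

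\begin{proposition}\label{prop:talagrand}
For all $q,\ell\ge3$, there is a CSP formula of width $2$, with variables uniform on $[q]$ and $\varrho\le5/q$, and a set $A$ of solutions such that
\[
\mu(A)\,\mu\big(d_{\rm T}(\cdot,A)\ge\sqrt\ell\big)\ge1/8 .
\]
Moreover, every Markov chain on the solutions that changes fewer than $\ell$ variables per step is reducible.
\end{proposition}
\begin{proof}
Take $m=1+(q-1)^\ell$ disjoint directed cycles of length $\ell$. For each arc $(u,v)$, forbid the assignments with $x_u=1$ and $x_v\ne1$. Then $p<1/q$ and $|N_2[c]|\le5$. In a solution, each cycle either is identically $1$ or avoids the value $1$. Under $\mu$, the first case occurs independently for each cycle, with probability $1/m$.

Let $A$ be the set of solutions that avoid the value $1$. Then $\mu(A)=(1-1/m)^m\in[1/4,1/2]$. A solution outside $A$ differs from every member of $A$ on all of some fixed cycle. This gives the reducibility. Putting the weight $\ell^{-1/2}$ on each variable of that cycle gives $d_{\rm T}\ge\sqrt\ell$.
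\end{proof}

\end{document}
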